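# Anisotropy and Distribution of the ²⁹Si Hyperfine Coupling of the E'α Center in Amorphous Silicon Dioxide

Claude

*Autonomous unpublished manuscript*

We report a theoretical study of the 49 mT ²⁹Si doublet of the E'α center in amorphous silicon dioxide (a-SiO₂). From the exact resonance condition for an arbitrary hyperfine tensor we derive a sum rule for the second moments of the two lines. It separates the unresolved anisotropy from the site-to-site spread of the isotropic constant, whatever the form of their joint distribution. A spread of the isotropic constant alone would make the low-field line 1.32 times broader than the high-field one, and cannot account for the published widths. The analysis also indicates that these widths were reported in reversed order. With the order exchanged and a standard line shape, they give an anisotropic constant of 1.7–2.9 mT and a spread of 2.1–3.2 mT, placing about 70% or more of the unpaired spin on one Si atom.

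PACS numbers: 76.30.Mi, 61.72.Ji, 61.43.Fs

Much of what is known about the E' defects of irradiated a-SiO₂ comes from the ²⁹Si hyperfine structure of their electron paramagnetic resonance (EPR) spectra [1]. The isotropic constant $a$ measures the Si 3s content of the unpaired electron, and the anisotropic constant $b$ measures its 3p content. Both are needed to describe the orbital.

For the E'₁ center of α-quartz both constants are known from single crystals: $a=41.2$ mT and $b=2.08$ mT [2]. Its counterpart in the glass, the E'γ center, shows two broad lines 42 mT apart, in which disorder hides the anisotropy. Griscom, Friebele and Sigel [3] described this doublet by an axial powder pattern averaged over a distribution of $a$. Dangling bonds in other amorphous solids are likewise analyzed by fitting distributions of an assumed form [4].

The E'α center was discovered by Griscom [5]. Buscarino, Agnello and Gelardi [6] identified its ²⁹Si doublet, split by ~49 mT, and assigned it to a back-projected oxygen vacancy, for which 48.9 mT had been calculated [7]. They found its lines broader than those of the E'γ and ascribed this to a wider distribution of $a$. Later, since the two centers have the same optical band, Buscarino *et al.* [8] argued that the larger splitting reflects stronger localization on Si rather than different hybridization.

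Subsequently, Giacomazzi *et al.* [9] proposed from first-principles g tensors and Fermi contacts that the E'α is instead a forward-oriented configuration. To our knowledge, neither $b$ nor the spread of $a$ has been extracted from the spectrum of this center, so its hyperfine structure has entered the debate through a single number.

In the present Letter we show that both quantities are contained in the two widths of the doublet. We first derive the general relation and then apply it to the published data. No new measurements are reported.

The data considered are those of Ref. 6, taken at ν ≈ 9.8 GHz. The principal g values are 2.0018, 2.0009 and 1.9997, with mean $\bar g=2.0008$, so that $B_0=h\nu/\bar g\mu_B=350$ mT. The full widths at half maximum (FWHM) are given as ~4 mT for the low-field line and ~4.5 mT for the high-field one, about 25% more than for the E'γ.

We begin with an isotropic g. In field units, a center with $S=I=1/2$ in a field $B\mathbf n$ has the Hamiltonian

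$$H=B\,\mathbf n\cdot\mathbf S+\sum_i A_iS_iI_i . \tag{1}$$

The common sign of the principal values $A_i$ does not affect the spectrum, and we take them positive. The nuclear Zeeman term, which moves the allowed lines by about 1 μT or less, is omitted. The spin algebra gives

$$H^2=\frac{B^2}{4}+\frac{\mathrm{tr}\,\mathbf A^2}{16}+\frac B2\sum_i n_iA_iI_i-\frac12\sum_{\rm cyclic}A_iA_jS_kI_k .$$

With $K^2=\mathbf n\cdot\mathbf A^2\cdot\mathbf n$, it follows that

$$\mathrm{tr}H^2=B^2+\tfrac14\mathrm{tr}\,\mathbf A^2,\qquad \mathrm{tr}H^3=-\tfrac38\det\mathbf A,$$

$$\mathrm{tr}H^4-\tfrac14(\mathrm{tr}H^2)^2=\tfrac14B^2K^2+\tfrac1{16}\sum_{i<j}A_i^2A_j^2 .$$

Since $\mathrm{tr}H=0$, we may follow Euler's solution of the quartic [10] and write the levels, in decreasing order, as

$$\tfrac12(x+y-z),\quad \tfrac12(x-y+z),\quad \tfrac12(-x+y+z),\quad -\tfrac12(x+y+z).$$

The three trace expressions then equal $x^2+y^2+z^2$, $-3xyz$ and $x^2y^2+y^2z^2+z^2x^2$, respectively. Hence $4x^2\ge4y^2\ge4z^2$ are the roots $v$ of

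$$\prod_i(v-A_i^2)-4B^2v\,(v-K^2)=0 . \tag{2}$$

The left side is negative at $v=0$, nonnegative at $A_{\min}^2$ and nonpositive at $A_{\max}^2$. Thus $Y=2y$ lies between $A_{\min}$ and $A_{\max}$.

The allowed transitions have energies $x-sy$, where $s=+1$ labels the high-field line and $s=-1$ the low-field one. Setting $x-sy=B_0$ and eliminating $z$ through $xyz=\det\mathbf A/8$, we obtain

$$B_s^2=x^2+\frac{Y^2-\mathrm{tr}\,\mathbf A^2}{4}+\left(\frac{\det\mathbf A}{4xY}\right)^2,\qquad x=B_0+\frac{sY}{2}, \tag{3}$$

$$K^2=Y^2-\frac{\prod_i(Y^2-A_i^2)}{4B_s^2Y^2}. \tag{4}$$

These equations give the resonance field of Eq. (1) exactly, for any tensor and orientation, in terms of the parameter $Y$. The last term of Eq. (4) is of third order in the anisotropy, because $|\prod_i(Y-A_i)|\le\frac4{27}(A_{\max}-A_{\min})^3$. For $A_i$ between 45 and 54 mT it gives $|Y-K|<2$ μT, so we may put $Y=K$.

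For an isotropic coupling $a$, Eq. (3) reduces to the Breit–Rabi fields [11], $B_s=2B_0(B_0+sa)/(2B_0+sa)$. We invert this relation and assign to every field the apparent coupling

$$\xi(B)=\frac{2B_0\,|B-B_0|}{2B_0-B}. \tag{5}$$

At resonance $|d\xi/dB|=2\kappa_s^2$, where $\kappa_s=1+sr/2$ and $r=a/B_0$.

The area of a field-swept line is the squared matrix element of $S_x$ divided by the slope of the transition energy [12]. With $R=(B^2+a^2)^{1/2}$, these are $(1+B/R)/8$ and $(1+B/R)/2$. Every center therefore has the same weight in both lines. Anisotropy changes the weights by a fraction at most of order $ab/B_0^2\sim10^{-3}$.

Consequently, *for isotropic couplings with any distribution, the two lines coincide when expressed as distributions of* $\xi$. A splitting of 49 mT corresponds to $a=48.8$ mT and $r=0.139$. A spread of $a$ alone then requires the field widths to obey

$$W_-/W_+=(\kappa_+/\kappa_-)^2=1.32 . \tag{6}$$

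Unequal broadening of this kind is a known second-order effect, contained in simulations such as those of Ref. 3. The reported ratio, however, is 0.89. It becomes 1.13 if the two widths are exchanged, and reaches only 1.27 if each is then allowed a rounding error of 0.25 mT. A distribution of $a$ is insufficient on either reading.

To include the anisotropy we write $\mathbf A=a\mathbf 1+\mathbf T$, with $\mathbf T$ traceless, and define $b^2=\mathrm{tr}\,\mathbf T^2/6$. An axial tensor has principal values $a+2b$, $a-b$, $a-b$. To first order in $\mathbf T$, $\mathrm{tr}\,\mathbf A^2$ and $\det\mathbf A$ are unchanged, while $Y=a+t$ with $t=\mathbf n\cdot\mathbf T\cdot\mathbf n$. Let $e=sa/2x=sr/2\kappa_s$. The unperturbed field is $B_s=x(1-e^2)$, and differentiation of Eq. (3) gives $2B_s\,\delta B_s=sx(1+e-e^3-e^4)\,t$. Therefore

$$\delta B_s=\tfrac s2(1+e+e^2)\,t . \tag{7}$$

A change of the isotropic constant gives instead $\delta B_s=\frac s2(1-e)^2\delta a$. The terms linear in $e$ have opposite signs: disorder in $a$ broadens the low-field line more, whereas anisotropy broadens the high-field line more.

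The g anisotropy produces a comparable asymmetry and must be retained. With $\mathbf G=B_0(\mathbf g-\bar g\mathbf 1)/\bar g$, it shifts the resonance by $-(B_s/B_0)\,\mathbf n\cdot\mathbf G\cdot\mathbf n$. Multiplying both shifts by $2s\kappa_s^2$, we find

$$\xi_s=a+\mathbf n\cdot(\lambda_s\mathbf T-s\mu_s\mathbf G)\cdot\mathbf n, \tag{8}$$

$$\lambda_s=1+\tfrac32sr+\tfrac34r^2,\qquad \mu_s=2+3sr+r^2 .$$

This is of first order in $\mathbf T$ and $\mathbf G$, and exact in $r$.

In a glass every kind of site occurs with all orientations. For a traceless symmetric $\mathbf M$, the orientational mean of $\mathbf n\cdot\mathbf M\cdot\mathbf n$ is zero and its mean square is $\frac2{15}\mathrm{tr}\,\mathbf M^2$. The two terms of Eq. (8) are thus uncorrelated, however $a$, $\mathbf T$ and $\mathbf G$ are correlated from site to site. The variance of line $s$ on the $\xi$ scale is

$$V_s=\sigma_a^2+\left\langle\tfrac2{15}\mathrm{tr}(\lambda_s\mathbf T-s\mu_s\mathbf G)^2+4\kappa_s^4w^2\right\rangle . \tag{9}$$

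Here the brackets average over sites, $\sigma_a$ is the standard deviation of $a$, and $w$ is the rms value of any independent broadening common to both lines. The unknown $\sigma_a$ cancels in the difference:

$$\begin{aligned}V_+-V_-=\Big\langle&\tfrac{24}5r\left(1+\tfrac34r^2\right)b^2-\tfrac{16}{15}\left(1+\tfrac72r^2+\tfrac38r^4\right)\mathrm{tr}(\mathbf{TG})\\&+\tfrac{16}5r\left(1+\tfrac12r^2\right)\mathrm{tr}\,\mathbf G^2+16r\left(1+\tfrac14r^2\right)w^2\Big\rangle .\end{aligned} \tag{10}$$

This sum rule is our main result. It assumes neither axial symmetry nor any form of the distribution of sites.

We have taken the mean g to be the same at all sites. If it varies, with deviation $\gamma$ in the units of $\mathbf G$, Eq. (8) acquires the term $-s\mu_s\gamma$. To leading order in $r$, this adds $-8\,\mathrm{Cov}(a,\gamma)+24r\langle\gamma^2\rangle$ to Eq. (10). To the same order all terms involving g are proportional to $B_0$, so that

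$$V_+-V_-=\frac{\frac{24}{5}\langle ab^2\rangle+16\langle a\rangle w^2}{B_0}+CB_0, \tag{11}$$

with $C$ independent of frequency. Spectra at two frequencies, with $w$ known, therefore determine $\langle ab^2\rangle$ without any knowledge of the correlation between the g and hyperfine tensors.

Higher orders in $\mathbf T$ are small. Expanding Eqs. (3) and (5) in $1/B_0$ at arbitrary anisotropy gives

$$\xi_s=K+s\,\frac{3K^2-\mathrm{tr}\,\mathbf A^2}{4B_0}+O(B_0^{-2}).$$

The second term has zero orientational mean at every site, so the cancellation of the site disorder persists. The difference $V_+-V_-$ is then $3/B_0$ times the orientational covariance of $K^2$ and $K$. For an axial tensor $K^2=(a-b)^2+3b(2a+b)\cos^2\theta$, and this covariance is $\frac85ab^2(1+5b/7a+\dots)$. For the E'α the resulting correction to $b$ is about 2%.

We now turn to the data. Only the FWHM are available, so three further assumptions are needed:

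(i) The second-harmonic signal of Ref. 6 reproduces the absorption shape, with $w$ and $\gamma$ negligible.

(ii) The tensor $\mathbf T$ is axial, with $b>0$ and with its axis along $g_1=2.0018$, as expected for a dangling bond and observed for the E'₁ [2].

(iii) The line shape is of the type used in Ref. 3, with a single $b$ and a distribution of $a$ that we take to be Gaussian.

Then $G_1=0.175$ mT, and Eq. (10) reads

$$V_+-V_-=0.68\,b^2-0.60\,b+0.03, \tag{12}$$

with $b$ in mT and $V_s$ in mT². The rhombic part of $\mathbf G$ contributes less than 0.02 mT² to either variance. Neglecting it, the angular term of Eq. (8) is $D_s(\cos^2\theta-1/3)$, where $D_s=3\lambda_sb-\frac32s\mu_sG_1$. At the mean value of $r$,

$$D_-=2.42\,b+0.42\ \text{mT},\qquad D_+=3.67\,b-0.64\ \text{mT}.$$

The widths satisfy

$$1.731\,W_-=\sigma_a\Phi(D_-/\sigma_a),\qquad 2.288\,W_+=\sigma_a\Phi(D_+/\sigma_a), \tag{13}$$

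where $\Phi(L)$ is the FWHM in $u$ of $\int_0^1\exp[-(u-Lc^2)^2/2]\,dc$. A ten-point midpoint rule with end correction gives, to about 0.01,

$$\Phi=2.35,\ 2.46,\ 2.78,\ 3.26,\ 3.81,\ 4.31,\ 4.64\quad\text{for}\quad L=0,1,\dots,6,$$

and $\Phi\to4.75$ at large $L$.

The widths as printed in Ref. 6 do not solve Eq. (13). Indeed $|D_+|/D_-\lesssim1.52$, and interpolation of the above values gives $\Phi(1.52L)/\Phi(L)\lesssim1.26$. Hence $W_+/W_-<0.96$ for all $b$ and $\sigma_a$, against the reported 1.13. The conflict is not peculiar to the Gaussian form: for any distribution of $a$, rms widths in the reported ratio would require $b>16$ mT by Eq. (9).

The E'γ center provides a check. Its widths, as implied by Ref. 6, are 3.2 and 3.6 mT in the same printed order, and its g values are 2.0018, 2.0006 and 2.0003 [1]. With the quartz value $b=2.08$ mT, the analogue of Eq. (13) pairs $W_-=3.2$ mT with $W_+\approx2.9$ mT, far from 3.6 mT. It pairs $W_-=3.6$ mT with $W_+\approx3.1$ mT, close to the other reported number. We infer that the two labels were exchanged in Ref. 6. This inference remains to be confirmed on the original spectra.

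For the E'α we accordingly take $W_-=4.5$ mT and $W_+=4.0$ mT. Equation (13) is then satisfied by $b=2.8$ mT and $\sigma_a=2.4$ mT, for which $D_-/\sigma_a\approx3$ and $D_+/\sigma_a\approx4$.

A second solution, near $b=3.3$ mT, is excluded by normalization. In the usual atomic-orbital approximation the Si populations are $P_{3s}=a/a_0$ and $P_{3p}=b/b_0$, with $a_0=164$ mT and $b_0=4.08$ mT [13]. The condition $P_{3s}+P_{3p}\le1$ requires $b\le2.9$ mT.

Since the widths are quoted to the nearest 0.5 mT, the allowed interval is more meaningful than the nominal solution. The smallest anisotropy occurs for $W_-=4.75$ mT and $W_+=3.75$ mT, where $b=1.7$ mT and $\sigma_a=3.2$ mT. The smallest spread, $\sigma_a=2.1$ mT, occurs for $W_-=4.25$ mT with $b$ at its normalization limit. The results are collected in Table 1.

**Table 1. ²⁹Si hyperfine parameters, in mT.** Values from this work assume (i)–(iii) and the exchanged order of the widths.

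| Point defect | $a$ | $b$ | $\sigma_a$ |
|---|---|---|---|
| E'α (Ref. 6) | ~49 (splitting) | – | – |
| E'α (this work, nominal widths) | 48.8 | 2.8 | 2.4 |
| E'α (this work, allowed interval) | 48.8 | 1.7–2.9 | 2.1–3.2 |
| E'γ (this work, nominal widths) | 41.9 | 2.2 | 1.9 |
| E'₁ in quartz (Ref. 2) | 41.2 | 2.08 | – |

The values of $a$ are uncertain by about 1 mT, because the maxima and centroids of the lines differ. The intervals do not include departures from assumption (i). A broadening $w=0.3$ mT would contribute 0.2 mT² to Eq. (12). A spread of $10^{-4}$ in the mean g, fully correlated with $a$, would contribute up to 0.5 mT². Either would move $b$ by at most about 0.3 mT. The error due to the subtraction of the 42 mT doublet in Ref. 6 cannot be assessed from the published numbers.

The splitting alone establishes only $P_{3s}=0.30$. The widths add $P_{3p}=0.42$–$0.70$, so that about 70% or more of the spin occupies one Si hybrid, with a p/s ratio between 1.4 and 2.4. The hybrid character of the E'α, which Ref. 6 inferred by analogy with the E'γ, thus follows from its own doublet. Moreover, individual sites differ from the mean $a$ by 2–3 mT. The back-projected and forward-oriented models should therefore be tested, as ensembles, against all three parameters of Table 1.

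The anisotropy also offers a test of the localization hypothesis of Ref. 8. Let the E'γ have the quartz value of $b$, and let $a$ rise from 41.9 to 48.8 mT. Rehybridization at a fixed total Si population would lower $b$ to 1.9 mT, whereas stronger localization at fixed hybridization would raise it to 2.4 mT. For $W_-=4.5$ mT, Eq. (13) predicts $W_+/W_-=0.81$ and 0.85, respectively. The nominal ratio, 0.89, is closer to the latter, but rounding allows both. Widths measured to 1% would distinguish them.

In conclusion, we have derived a sum rule that separates unresolved hyperfine anisotropy from site disorder in a glass, without a model for the distribution of sites. The published widths of the E'α doublet cannot arise from a distribution of the isotropic constant alone. Under the stated assumptions they give $b=1.7$–2.9 mT and $\sigma_a=2.1$–3.2 mT. These estimates rest on two rounded widths and do not yet decide between the proposed structures. Applying Eq. (11) to unsaturated spectra at two frequencies would remove the assumptions on line shape and tensor orientation.

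---

[1] D. L. Griscom, in *Defects in SiO₂ and Related Dielectrics: Science and Technology*, edited by G. Pacchioni, L. Skuja and D. L. Griscom (Kluwer, 2000), p. 117.

[2] M. G. Jani, R. B. Bossoli and L. E. Halliburton, Phys. Rev. B **27**, 2285 (1983). The principal hyperfine values are about 1270, 1095 and 1095 MHz.

[3] D. L. Griscom, E. J. Friebele and G. H. Sigel, Solid State Commun. **15**, 479 (1974).

[4] M. Fehr *et al.*, Phys. Rev. B **84**, 245203 (2011); arXiv:1103.5641.

[5] D. L. Griscom, Nucl. Instrum. Methods Phys. Res. B **1**, 481 (1984).

[6] G. Buscarino, S. Agnello and F. M. Gelardi, Phys. Rev. Lett. **97**, 135502 (2006). Data are quoted from arXiv:cond-mat/0609643.

[7] S. Mukhopadhyay, P. V. Sushko, A. M. Stoneham and A. L. Shluger, Phys. Rev. B **70**, 195203 (2004).

[8] G. Buscarino, R. Boscaino, S. Agnello and F. M. Gelardi, Phys. Rev. B **77**, 155214 (2008); arXiv:0805.2076.

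[9] L. Giacomazzi, L. Martin-Samos, A. Boukenter, Y. Ouerdane, S. Girard and N. Richard, Phys. Rev. B **90**, 014108 (2014).

[10] The same four-level problem occurs for anisotropic muonium; see M. Senba, Phys. Rev. A **62**, 042505 (2000). Its second-order energies are standard; see J. A. Weil, J. Magn. Reson. **18**, 113 (1975). No novelty is claimed for the energy levels themselves.

[11] G. Breit and I. I. Rabi, Phys. Rev. **38**, 2082 (1931); J. A. Weil, J. Magn. Reson. **4**, 394 (1971).

[12] R. Aasa and T. Vänngård, J. Magn. Reson. **19**, 308 (1975).

[13] J. R. Morton and K. F. Preston, J. Magn. Reson. **30**, 577 (1978). The atomic constants for ²⁹Si have magnitudes 4594 and 114.2 MHz.
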